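\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pc}{\mathbin{|}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\snd}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\rcv}[2]{#1\langle #2\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\dm}{\trianglerighteq}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rule}{\mathit{Rule}}
\newcommand{\Call}{\mathit{Call}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Link}{\mathit{Link}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\Node}{\mathit{Node}}
\newcommand{\Grow}{\mathit{Grow}}
\newcommand{\tb}{\mathsf{build}}
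\newcommand{\tl}{\mathsf{link}}
\newcommand{\tz}{\mathsf{zero}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\title{The Decidability Border for Bisimilarity\\
in the $\pi$-Calculus without Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study bisimilarity of $\pi$-calculus processes that may spawn
any number of threads but contain no restriction. Strong bisimilarity is
decidable for the calculus of input, output, separate choice, parallel
composition and parameterless recursion, and hence for arbitrarily nested
replication. It becomes undecidable when any one of silent prefix, match and
mismatch is added, and weak bisimilarity is undecidable without any addition.
The negative results need only two received names per recursive thread. With
one such name, strong bisimilarity is decidable in the presence of all three
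operators.
\end{abstract}

\section{Introduction}

A component of a networked system rarely has a fixed shape. Three of its
features make it hard to reason about:

\head{Reference passing} The component learns addresses at run time and uses
them in later communication.

\head{Thread creation} Serving a request starts new threads, some of which are
servers in their own right. Their number is not known in advance.

\head{Openness} The requests, and the addresses they carry, come from an
environment that the designer does not control.

\medskip

The $\pi$-calculus models all three features, and bisimilarity in its labelled
semantics is the standard criterion for replacing one component by another
\cite{SW01}. We ask when this criterion can be checked automatically.

Without thread creation, much is known. A \emph{finite control process} (FCP)
has a fixed number of threads, and bisimilarity of FCPs is decidable
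\cite{Dam97}. Khomenko, Meyer and H\"uchting \cite{KMH13} translate closed FCPs
into safe Petri nets of polynomial size. They point out that reference passing
is not in itself a source of undecidability, and they leave the labelled
semantics to future work.

Without reference passing, the role of thread creation is understood as well.
Christensen, Hirshfeld and Moller showed that strong bisimilarity is decidable
for \emph{Basic Parallel Processes} (BPP), i.e.\ communication-free Petri nets,
and for CCS without restriction and relabelling \cite{CHM93,CHM94}. With
restriction, CCS is Turing powerful.

It is therefore natural to drop restriction and keep both reference passing and
thread creation. For closed systems this combination is harmless. Only finitely
many names ever occur, and the process is a finite Petri net
\cite{AM02,Mey09}. An open system, however, receives unboundedly many names, and
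its threads can link them into arbitrary graphs. The finiteness arguments for
FCPs and for BPP both fail. In this paper we show that the border of
decidability runs through the restriction-free calculus, and we locate it.

\subsection{The decidability border}

Our processes are built from polyadic input and output, the silent prefix
$\tau$, separate choice, parallel composition, parameterless guarded recursion,
match and mismatch. The \emph{core} consists of the processes without $\tau$,
match and mismatch. The \emph{width} of a process is the largest number of
received names that one recursive thread can hold. Precise definitions are in
Sect.~\ref{se-basics}.

\begin{thm}\label{th-dec}
Strong bisimilarity is decidable
\begin{itemize}
\item[\textup{(A)}] for pairs of core processes, and
\item[\textup{(B)}] for pairs of processes one of which has width at most~$1$.
\end{itemize}
\end{thm}

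\begin{thm}\label{th-undec}
Strong bisimilarity is $\Pi^0_1$-complete for the core extended by any one of
$\tau$, match and mismatch. Weak bisimilarity is undecidable for the core
itself. Both statements hold for monadic, choice-free processes of width~$2$
that use recursion only in the form of replication.
\end{thm}

\noindent The two theorems fit together as follows:
\begin{itemize}
\item the core contains BPP, so part (A) extends the theorem of \cite{CHM93} to
  name passing;
\item the core also contains Milner's calculus \cite{Mil92} without
  restriction, with no bound on the nesting of replication;
\item none of the three missing operators can be added in (A), and the width
  cannot be raised in (B);
\item for open systems, reference passing alone does cause undecidability,
  since removing it from the calculus with $\tau$ gives a decidable fragment of
  CCS \cite{CHM94}.
\end{itemize}

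The decision procedure combines three ideas: (i) we derive equations between
states using a \emph{cancellation} rule, which makes the needed equations local;
(ii) we make cancellation sound by checking each equation for a number of rounds
that depends on its size; and (iii) we compare every move to a move of a
well-shaped third state, so that finitely many equations suffice. For
undecidability, we let the bisimulation game execute a program in which a
procedure call is a redundant thread exactly when the procedure's body is.

\subsection{Related work}

Decidable classes of infinite-state $\pi$-calculus processes have mostly been
studied for closed systems and reachability properties
\cite{AM02,Mey08,Mey09,DO16}. Translations to Petri nets do not help with
bisimilarity there, as it is undecidable for unbounded nets \cite{Jan95}. We
borrow from \cite{Mey08,DO16} the representation of states by forests of bounded
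height, and the resulting well-quasi-order.

The closest work on equivalences is by Hirschkoff and Pous. They characterise
strong bisimilarity syntactically in calculi without restriction and choice,
first for finite processes \cite{HP08} and then for replication at the top level
\cite{HP10}. Theorem~\ref{th-dec} covers servers that create further servers,
and it does not rely on normal forms. Lanese et al.\ \cite{LPSS11} prove strong
bisimilarity decidable for a restriction-free calculus that passes processes
rather than names. We are not aware of an earlier undecidability result for
labelled bisimilarity in the $\pi$-calculus without restriction.

Certifying bisimilarity by a finite set of equations goes back to Caucal
\cite{Cau90}. The distance functions in Sect.~\ref{se-weights}, and the argument
of Lemma~\ref{le-kernel}, are adapted from Jan\v{c}ar's PSPACE algorithm for BPP
\cite{Jan03}. That algorithm computes finitely many such functions. Here there
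are infinitely many, and they occur only in the soundness proof. Our reduction
uses the technique of Defender's forcing \cite{JS08}.

\section{Basic notions}\label{se-basics}

\subsection{Restriction-free processes}

Let $a,b,x,\ldots$ range over an infinite set of \emph{names} and $K$ over
\emph{recursion variables}. \emph{Prefixes}, \emph{threads} and
\emph{processes} are given by
\begin{align*}
\pi &::= \snd{a}{\tilde b} \;\;\big|\;\; a(\tilde x) \;\;\big|\;\; \tau
\qquad\qquad
X ::= \rec K.\textstyle\sum_{i\in I}\pi_i.P_i\\
P &::= \nil \;\;\big|\;\; X \;\;\big|\;\; K \;\;\big|\;\; (P\pc P)
  \;\;\big|\;\; [a=b]P \;\;\big|\;\; [a\neq b]P .
\end{align*}
An input binds the distinct names $\tilde x$, and $\rec K$ binds $K$. Terms are
taken up to $\alpha$-conversion, substitution avoids capture, and the processes
we compare have no free recursion variables. The set $I$ is finite and
non-empty. Choice is \emph{separate}: the $\pi_i$ of one sum do not include both
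an input and an output.

We omit $\rec K$ if $K$ is unused, and we omit trailing $\nil$s and empty
tuples. \emph{Replication} is the abbreviation
$!\pi.P:=\rec K.\pi.(P\pc K)$. Replication of an arbitrary choice-free core
process reduces to this by the laws $!(P\pc Q)\sim{!P}\pc{!Q}$, $!!P\sim{!P}$
and $!\nil\sim\nil$ \cite{SW01}. A process is \emph{monadic} if all its tuples
have length one.

A \emph{state} is a finite multiset of threads without free recursion variables.
We write $\pc$ for multiset union and $\nil$ for the empty state. A process
denotes the state obtained by evaluating those tests that are not under a
prefix. The \emph{size} $\size{P}$ of a state is the number of occurrences of
sums in it. State $Q$ is \emph{contained} in $P$ if every thread of $Q$ occurs
in $P$, regardless of multiplicity.

\head{Instances and width} Assume that the binders of a process $P$ are pairwise
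distinct and differ from its free names. The \emph{closure} $X^\circ$ of a
thread $X$ occurring in $P$ is obtained by replacing each free recursion
variable with the closure of the thread that binds it. Let $x_1\ldots x_m$ be
the names bound by the inputs above $X$, outermost first. For any names
$\tilde u=u_1\ldots u_m$, we call $X^\circ\{\tilde u/\tilde x\}$ an
\emph{instance of $P$ with address $\tilde u$}.

A thread is \emph{recursive} if a recursion variable is used somewhere in it.
The \emph{width} of $P$ is the largest number of names $x_i$ that are free in a
recursive closure $X^\circ$, and $0$ if there is no such closure. Free names of
$P$ are not counted, and non-recursive threads may hold any number of names.

\subsection{Bisimilarity}

We use the early semantics. A thread $X=\rec K.\sum_i\pi_i.P_i$ has the
\emph{moves}
\begin{align*}
X&\step{\pi_i}P_i\{X/K\} &&\text{if $\pi_i$ is an output or $\tau$,}\\
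X&\step{\rcv{a}{\tilde b}}P_i\{\tilde b/\tilde x\}\{X/K\}
  &&\text{if $\pi_i=a(\tilde x)$ and $|\tilde b|=|\tilde x|$.}
\end{align*}
A move of a state is a move of one of its threads, with the other threads
unchanged. In a \emph{communication}, two threads simultaneously make moves
labelled $\snd{a}{\tilde b}$ and $\rcv{a}{\tilde b}$, and the label is $\tau$. A
\emph{transition} is a move or a communication. The following is immediate from
the definitions.
\begin{itemize}
\item[(I)] When an instance with address $\tilde u$ makes a move and receives
  $\tilde b$ (empty unless the move is an input), it is replaced by instances
  whose address is $\tilde u\tilde b$ or an initial segment of $\tilde u$.
\end{itemize}

A symmetric relation on states is a \emph{bisimulation} if, for related $P$ and
$Q$, every transition $P\step{\ell}P'$ is answered by a transition
$Q\step{\ell}Q'$ with $P'$ and $Q'$ related. In a \emph{weak bisimulation}, the
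answer may be preceded and followed by $\tau$-transitions, and may be empty if
$\ell=\tau$. The largest such relations are \emph{strong bisimilarity} $\sim$
and \emph{weak bisimilarity} $\approx$. Informally, Attacker chooses the
transition and Defender the answer.

We use some standard facts \cite{SW01}. Both relations are equivalences, and are
preserved by parallel composition and by permutations of names. We have
${!\pi.P}\pc{!\pi.P}\sim{!\pi.P}\pc\pi.P\sim{!\pi.P}$. A state has finitely many
transitions with a given label, so $\sim$ is the intersection of its $n$-round
approximations. These are decidable, as only finitely many labels need be tried
in each round, up to the choice of fresh names. Hence $\not\sim$ is
semi-decidable.

\section{Principles of the decision procedure}\label{se-principles}

It remains to semi-decide $\sim$. We do so by searching for a finite set of
equations from which a bisimulation can be derived. This section explains the
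ingredients informally, using the core process
\[
  !a(x).\bigl(\,{!\overline{x}}\;\pc\;{!c(y).!\overline{y}.\overline{x}}\,\bigr).
\]

\head{Conditional equations} Suppose the process has received $u$ and $v$ on
$a$. An input of $y$ on $c$ now creates $!\overline{y}.\overline{u}$ or
$!\overline{y}.\overline{v}$. These threads are not bisimilar. Yet they are
interchangeable, because $!\overline{u}$ and $!\overline{v}$ absorb the
difference. So equations hold only in suitable contexts, and we must show that
finitely many contexts suffice.

\head{Tracking} In the core it is enough to let Attacker supply fresh names. The
addresses of the threads in each state then form a forest of bounded height.
However, Defender may attach $y$ to $v$ where Attacker attached it to $u$. The
union of the two forests can contain arbitrarily long paths, so \emph{pairs} of
states are not well-quasi-ordered. We therefore keep a single forest-shaped
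state $W$, the \emph{tracker}. A step $U\step{\ell}U'$ of one or two threads is
imitated by $W\step{\ell}W'$, and recorded in the equation
$W\pc U'\doteq W'\pc U$. Such an equation involves one forest and a bounded
number of further threads.

\head{Cancellation and look-ahead} To relate the states of the two players, we
combine their equations and cancel $W$. With cancellation, the usual one-round
check of the equations is unsound. For example, the false equation
$\overline{a}\pc\overline{a}\doteq\overline{a}\pc\overline{a}\pc\overline{a}$
leads in one round to $\overline{a}\doteq\overline{a}\pc\overline{a}$, which
follows from it by cancellation. We will show that a number of rounds linear in
the size of the equation is always enough.

\section{Definition of the decision procedure}\label{se-def}

We treat both parts of Theorem~\ref{th-dec} together. Fix processes $P_0$ and
$Q_0$, and call their free names \emph{public}. In case (A) both are core, and
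all states considered are core. In case (B), $P_0$ has width at most $1$.

Substitutions change only finitely many names. In case (A) every substitution is
\emph{admissible}, and in case (B) only the permutations are. A \emph{renaming}
is a permutation that fixes the public names.

\subsection{Derivations}

Let $B$ be a finite set of pairs of states. We derive judgements $P\doteq Q$ and
$P\dm Q$ from $B$ by the following rules. The second judgement says that $Q$ may
be cancelled in the presence of $P$.
\begin{itemize}
\item[(D1)] $P\sigma\doteq Q\sigma$ for $(P,Q)\in B$ and admissible $\sigma$.
\item[(D2)] $\doteq$ is an equivalence, and $P\doteq Q$ yields
  $P\pc R\doteq Q\pc R$.
\item[(D3)] $P\dm Q$ if $Q$ is contained in $P$, or $P\doteq Q$, or $Q$ has a
  transition to $P$. The relation $\dm$ is transitive, and $P\dm Q$ and $P\dm R$
  yield $P\dm Q\pc R$.
\item[(D4)] $P\pc R\doteq Q\pc R$, $P\dm R$ and $Q\dm R$ yield $P\doteq Q$.
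\end{itemize}

\subsection{Certificates}

A \emph{challenge} at a pair $(P,Q)$ is a move of $P$ or of $Q$. In case (A) we
require that the names received by a challenge are pairwise distinct, not
public, and not free in $P\pc Q$. An \emph{answer} is an equally labelled
transition of the other state.

Let $B_0$ be the set of pairs $(P,Q)$ for which $P\doteq Q$ is derivable. Let
$B_{n+1}$ consist of the pairs in $B_0$ at which every challenge has an answer
leading to a pair in $B_n$. These relations are symmetric, and
$B_{n+1}\subseteq B_n$. We call $B$ a \emph{certificate} if
\[
  (P,Q)\in B_{\size{P}+\size{Q}+1}\qquad\text{for all }(P,Q)\in B .
\]

\begin{lem}\label{le-re}
The set of certificates is recursively enumerable.
\end{lem}
\begin{proof}
Derivations can be enumerated. Derivability, and hence each $B_n$, is invariant
under renamings. Up to renamings that fix the free names of $P\pc Q$, there are
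finitely many challenges at $(P,Q)$, and they can be computed. So membership in
$B_n$ is witnessed by a finite tree of challenges, answers and derivations.
\end{proof}

The procedure searches in parallel for a proof of $P_0\not\sim Q_0$ and for a
certificate containing $(P_0,Q_0)$.

\section{Correctness of the decision procedure}\label{se-correct}

\begin{thm}\label{th-cert}
$P_0\sim Q_0$ iff some certificate contains $(P_0,Q_0)$.
\end{thm}

The two directions are Lemmas~\ref{le-sound} and~\ref{le-complete}. We first
introduce the numerical invariants that give a meaning to derivations.

\subsection{Weights}\label{se-weights}

A \emph{weight} is a function $f$ from states to $\mathbb{N}\cup\{\infty\}$ such
that $f(\nil)=0$, $f(P\pc Q)=f(P)+f(Q)$, and $f(P)=\infty$ implies
$f(P')=\infty$ for every transition $P\step{\ell}P'$.

Let $\cS$ be a set of weights. A state $P$ is \emph{$\cS$-finite} if
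$f(P)<\infty$ for all $f\in\cS$. The \emph{type} of a transition
$P\step{\ell}P'$ of such a state is $(\ell,\delta)$, where
\[
  \delta:\cS\to\mathbb{Z}\cup\{\infty\},\qquad \delta(f)=f(P')-f(P).
\]
The type does not depend on the threads that take no part in the transition. A
set $A$ of types is \emph{closed} if, whenever it contains
$(\snd{a}{\tilde b},\delta)$ and $(\rcv{a}{\tilde b},\delta')$, it also contains
$(\tau,\delta+\delta')$.

Given $\cS$ and a closed $A$, a state is \emph{quiet} if it is $\cS$-finite and
the types of all its moves are in $A$. Thus a state is quiet iff each of its
threads is. As $A$ is closed, the communications of a quiet state have their
types in $A$ as well. Let a $\tau$-transition cost $2$ and every other
transition cost $1$. The \emph{distance} $d_{\cS,A}(P)$ is the least cost of a
sequence of transitions from $P$ to a quiet state, and $\infty$ if there is no
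such sequence.

\begin{lem}\label{le-dist}
The function $d=d_{\cS,A}$ is a weight. If $d(P)$ is finite, it is attained by a
sequence of at most $\size{P}$ moves.
\end{lem}
\begin{proof}
A communication can be replaced by its two moves, at the same cost and with the
same result. So it suffices to consider sequences of moves. In these, threads
evolve independently, and quietness is a property of individual threads. Hence
$d$ is additive. Clearly $d(\nil)=0$, and if $P\step{\ell}P'$ and $d(P')$ is
finite then so is $d(P)$.

In a cheapest sequence of moves, no thread $X$ has a copy of itself among its
proper descendants. Otherwise we could let $X$ evolve as that copy does, which
is cheaper and ends in a subset of the same quiet threads. When a thread
$X=\rec K.\sum_i\pi_i.P_i$ moves, the copies of $X$ substituted for $K$ are not
affected by later substitutions. So they never become threads of the state.
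Consequently, each move uses a different one of the $\size{P}$ original
occurrences of sums.
\end{proof}

A set $\cF$ of weights is \emph{saturated} if it contains $d_{\cS,A}$ for all
$\cS\subseteq\cF$ and all closed $A$.

\begin{lem}\label{le-kernel}
If $\cF$ is saturated, then
$\{(P,Q)\mid f(P)=f(Q)\text{ for all }f\in\cF\}$ is a bisimulation.
\end{lem}
\begin{proof}
Take a related pair $(P,Q)$. Let $\cS$ consist of the weights in $\cF$ that are
finite on $Q$, and let $A$ be the set of types of the transitions of $Q$. Since
choice is separate, an output move and an input move of $Q$ belong to different
threads. If their labels are complementary, they form a communication. So $A$ is
closed.

Now $d_{\cS,A}(P)=d_{\cS,A}(Q)=0$, which means that $P$ is quiet. Hence every
transition $P\step{\ell}P'$ has the type of some transition $Q\step{\ell}Q'$.
The weights in $\cS$ agree on $P'$ and $Q'$. All other weights in $\cF$ are
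infinite on $P$ and $Q$, and so on $P'$ and $Q'$.
\end{proof}

\subsection{Soundness}

\begin{lem}\label{le-lift}
Let $\sigma$ be admissible and let $P,Q$ be states.
\begin{itemize}
\item[\textup{(i)}] If $Q\step{\ell}Q'$ then $Q\sigma\step{\ell\sigma}Q'\sigma$.
\item[\textup{(ii)}] Every move of $P\sigma$ has the form
  $P\sigma'\step{\ell\sigma'}P'\sigma'$, where $P\step{\ell}P'$ is a challenge
  at $(P,Q)$, and $\sigma'$ is admissible and agrees with $\sigma$ on the free
  names of $P\pc Q$.
\end{itemize}
\end{lem}
\begin{proof}
In case (B), $\sigma$ is a permutation and we take $\sigma'=\sigma$. In case (A)
there are no tests, so the threads and summands of a state correspond one-to-one
to those of its image. This gives (i), and (ii) for outputs. For an input of
$\tilde b$, let the corresponding summand of $P$ receive distinct fresh names
$\tilde z$, and let $\sigma'$ map $\tilde z$ to $\tilde b$ and agree with
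$\sigma$ elsewhere.
\end{proof}

\begin{lem}\label{le-sound}
If $B$ is a certificate, then $P\sim Q$ for all $(P,Q)\in B$.
\end{lem}
\begin{proof}
Let $\cF$ be the set of weights $f$ with $f(P\sigma)=f(Q\sigma)$ for all
$(P,Q)\in B$ and all admissible $\sigma$. By Lemma~\ref{le-kernel}, it suffices
to show that $\cF$ is saturated.

\head{Claim 1: Derivations respect $\cF$} Let $f\in\cF$. By induction on
derivations, $P\doteq Q$ implies $f(P)=f(Q)$, and $P\dm Q$ implies that $f(Q)$
is finite if $f(P)$ is. This is immediate for (D1)--(D3). In (D4), either $f(R)$
is finite and can be subtracted, or $f(P)=f(Q)=\infty$. By
Lemma~\ref{le-lift}(i), derivations are closed under admissible substitutions.
Therefore
\begin{equation}\label{eq-respect}
 f(P\sigma)=f(Q\sigma)\quad
 \text{for all $(P,Q)\in B_0$, $f\in\cF$ and admissible $\sigma$.}
\end{equation}

\head{Claim 2: $\cF$ is saturated} Let $d=d_{\cS,A}$ with $\cS\subseteq\cF$, let
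$(P,Q)\in B$, and let $\sigma$ be admissible. We show
$d(Q\sigma)\leq d(P\sigma)$; the reverse inequality is symmetric.

Assume $d(P\sigma)$ is finite. By Lemma~\ref{le-dist}, it is attained by a
sequence of at most $\size{P}$ moves. We lift these moves to challenges one by
one, using Lemma~\ref{le-lift}(ii), and take the answers provided by
$(P,Q)\in B_{\size{P}+\size{Q}+1}$. This gives a pair $(\hat P,\hat Q)\in B_1$
and an admissible $\hat\sigma$ such that $\hat P\hat\sigma$ is quiet. By
Lemma~\ref{le-lift}(i), $Q\sigma$ reaches $\hat Q\hat\sigma$ with the same
labels, and hence at cost $d(P\sigma)$.

It remains to see that $\hat Q\hat\sigma$ is quiet. By \eqref{eq-respect}, the
weights in $\cS$ agree on $\hat P\hat\sigma$ and $\hat Q\hat\sigma$, so the
latter is $\cS$-finite. Any move of $\hat Q\hat\sigma$ lifts to a challenge at
$(\hat P,\hat Q)$, which has an answer leading into $B_0$. By
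Lemma~\ref{le-lift}(i) and \eqref{eq-respect}, this answer yields a transition
of $\hat P\hat\sigma$ with the same type as the given move. As
$\hat P\hat\sigma$ is quiet, this type is in $A$.
\end{proof}

\subsection{Completeness}

Let $h\geq 1$ bound the length of the addresses of $P_0$. By a \emph{forest} we
mean a finite forest whose nodes are non-public names and whose branches have at
most $h$ nodes. We define the set $\cW$ of \emph{trackers}. In case (B), it
consists of all multisets of instances of $P_0$. In case (A), we require in
addition that the addresses of these instances are paths in one common forest,
each either empty or starting at a root. Trackers have three properties.
\begin{itemize}
\item[(T1)] $P_0\in\cW$, and $\cW$ is closed under renamings.
\item[(T2)] Let $W\in\cW$ and $W\step{\ell}W'$. In case (A), assume that $\ell$
  is an output, or an input of distinct non-public names that are not free in
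  $W$. Then $W'\in\cW$ and $W\pc W'\in\cW$.
\item[(T3)] For each $W\in\cW$ there is a forest in which the non-public free
  names of each recursive thread of $W$ lie on one branch.
\end{itemize}
Property (T1) is clear, and (T2) follows from (I). For an input in case (A), we
first rename any forest nodes that clash with the received names; these nodes
are not free in $W$. We then append the received names to the address of the
moving thread, as a new path. For (T3), use the given forest in case (A) and a
forest of isolated nodes in case (B).

From now on, an \emph{instance} is an instance of $P_0$ or of $Q_0$. Up to
renaming, there are finitely many. Let $\cE$ be the set of \emph{local
equations} $(W\pc U',\,W'\pc U)$, where
\begin{itemize}
\item $W\step{\ell}W'$, with $W\in\cW$ and $W\pc W'\in\cW$;
\item $U\step{\ell}U'$, and $U$ consists of at most two instances;
\item $W\sim U\pc R$ and $W'\sim U'\pc R$ for some state $R$.
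\end{itemize}

\begin{lem}\label{le-basis}
There is a finite $\cE_0\subseteq\cE$ from which all equations in $\cE$ are
derivable.
\end{lem}
\begin{proof}
At most two threads $V$ of $W$ take part in $W\step{\ell}W'$. Write $W=C\pc V$
and $W'=C\pc V'$. The equation becomes $(C\pc L,\,C\pc M)$, with $L=V\pc U'$ and
$M=V'\pc U$. Both $L$ and $M$ consist of boundedly many instances, so there are
finitely many pairs $(L,M)$ up to renaming. On the triples arising in this way,
put $(C,L,M)\sqsubseteq(C',L',M')$ if some renaming $\sigma$ satisfies
$L\sigma=L'$ and $M\sigma=M'$, and maps every recursive thread of $C$ to a
thread of $C'$.

\head{Claim 1: If $(C,L,M)\sqsubseteq(C',L',M')$, the second equation is
derivable from the first} Rules (D1) and (D2) give
$C'\pc L'\pc C\sigma\doteq C'\pc M'\pc C\sigma$. A recursive thread of $C\sigma$
occurs in $C'$. A non-recursive thread $X$ reaches $\nil$ by moves, so
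$C'\dm\nil\dm X$. Hence $C'\dm C\sigma$, and (D4) cancels $C\sigma$.

\head{Claim 2: $\sqsubseteq$ is a well-quasi-order} Take an infinite sequence of
triples. After passing to a subsequence and renaming, all of them have the same
$(L,M)$. For each triple, take a forest for $C$ as in (T3). Add the missing
non-public free names of $L\pc M$ as isolated nodes, and put a new root on top.

Assign each recursive thread of $C$ to its deepest non-public free name, or to
the new root if it has none. Label each node with the set of threads assigned to
it, with non-public names replaced by their depths. If the node is a free name
of $L\pc M$, include this name in the label. All labels come from one finite
set.

By Higman's lemma \cite{Hig52} and induction on the height, trees of bounded
height with finitely many labels are well-quasi-ordered by the injections that
preserve root, parents and labels. So some tree of the sequence embeds into a
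later one. Any renaming that extends this embedding witnesses $\sqsubseteq$.

\medskip

By Claim 2, there are finitely many triples such that every triple lies above
one of them. By Claim 1, their equations form a suitable $\cE_0$.
\end{proof}

\begin{lem}\label{le-complete}
If $P_0\sim Q_0$, then $B=\cE_0\cup\{(P_0,Q_0)\}$ is a certificate.
\end{lem}
\begin{proof}
Call a pair $(P,Q)$ of multisets of instances \emph{tracked} if there are
$W\in\cW$ and a state $R$ with
\[
  P\sim Q,\qquad W\sim P\pc R,\qquad P\doteq Q,\qquad P\dm W,
\]
where the last two judgements are derived from $B$. This notion is symmetric in
$P$ and $Q$.

\head{Claim 1: Every pair in $B$ is tracked} For $(P_0,Q_0)$, take $W=P_0$ and
$R=\nil$. Consider a local equation $(W\pc U',\,W'\pc U)$ with its state $R$.
Both sides are bisimilar to $U\pc U'\pc R$. We use the tracker $W\pc W'$.
Indeed, $W\pc W'\sim(W'\pc U)\pc R$, and $W'\pc U\dm W'\dm W$ gives
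$W'\pc U\dm W\pc W'$.

\head{Claim 2: At a tracked pair, every challenge has an answer leading to a
tracked pair} Let $P\step{\ell}P'$ be the challenge. In case (A), $\ell$ is not
$\tau$, as core threads have no silent moves. In that case we may also assume
that the received names are not free in $W$: apply to $W$ and $R$ a renaming
that fixes the free names of $P\pc Q$.

By bisimilarity, there are transitions $Q\step{\ell}Q'$ and $W\step{\ell}W'$
with
\[
  P'\sim Q'\qquad\text{and}\qquad W'\sim P'\pc R\sim Q'\pc R .
\]
By (T2), $W'$ and $W\pc W'$ are trackers. Write $P=U\pc P_1$ and
$P'=U'\pc P_1$, where $U$ is the moving thread. Then $(W\pc U',\,W'\pc U)$ is a
local equation, as witnessed by the state $P_1\pc R$. It is derivable by
Lemma~\ref{le-basis}, and we may add $P_1$ on both sides. The same argument
applies to the one or two threads of $Q$ that take part in the answer. We obtain
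\[
  W\pc P'\;\doteq\;W'\pc P\;\doteq\;W'\pc Q\;\doteq\;W\pc Q' .
\]
Since $P'\dm P\dm W$ and $Q'\dm Q\dm W$, rule (D4) gives $P'\doteq Q'$. Finally,
$P'\dm W\pc P'\dm W'\pc P\dm W'$. So $(P',Q')$ is tracked, by $W'$ and $R$.

\medskip

By Claim 2 and induction, tracked pairs belong to every $B_n$. By Claim 1, $B$
is a certificate.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-cert} and~\ref{th-dec}]
Theorem~\ref{th-cert} follows from Lemmas~\ref{le-sound}
and~\ref{le-complete}. With Lemma~\ref{le-re}, it makes $P_0\sim Q_0$
semi-decidable in both cases. The complement is semi-decidable by
Sect.~\ref{se-basics}.
\end{proof}

\section{Counter machine to $\pi$-calculus translation}\label{se-undec}

We now prove Theorem~\ref{th-undec}. A \emph{two-counter machine} has finitely
many locations, including an initial location $q_0$ and a halting location
$q_h$. Every other location $q$ acts on a counter $\kappa(q)\in\{1,2\}$. An
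\emph{increment} adds one to this counter and goes to $q^+$. A \emph{test} goes
to $q^0$ if the counter is zero, and otherwise subtracts one and goes to $q^-$.
We put $\kappa(q_h)=1$. Whether the machine reaches $q_h$ from $(q_0,0,0)$ is
$\Sigma^0_1$-complete \cite{Min67}.

We construct a composition $\Gamma_0$ of replicated threads, and one further
thread that is redundant next to $\Gamma_0$ iff the machine does not halt. In the
bisimulation game, Attacker first builds a chain of names that represent the
numbers $0,\ldots,N$. He then runs the machine on this chain.

\subsection{Construction}

We use distinct public names $n,e,w,g,t$ and further distinct public names called
\emph{tags}. The tags are $\tb$, $\tl$, $\tz$ and the locations.

\head{Rules and calls} The process $\Rule^k_c(x,G)$ declares a procedure with tag
$k$, \emph{owner} $c$, parameter $x$ and \emph{body} $G$. The thread
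$\Call^k_c(a)$ invokes it with argument $a$. Both release a \emph{payload}
$D=D^k_c(x)$, defined below. There are four variants, one for each statement of
the theorem. The bound name $x$ is always chosen distinct from the other
parameters.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & \Rule^k_c(x,G) & \Call^k_c(a)\\ \hline
(\tau) & !n(x).(\snd{k}{c}\pc\snd{w}{x}\pc D\pc G)
       & \tau.(\snd{k}{c}\pc\snd{w}{a}\pc D\{a/x\})\\ \hline
(=)    & !c(x).(\snd{k}{c}\pc\snd{w}{x}\pc D\pc G)
       & c(x).(\snd{k}{c}\pc[x=a]\snd{w}{x}\pc D)\\
       & \quad{}\pc{!c(x).(\snd{k}{c}\pc D)} & \\ \hline
(\neq) & !c(x).(\snd{k}{c}\pc D\pc G)
       & c(x).(\snd{k}{c}\pc[x\neq a]\snd{w}{x}\pc D)\\
       & \quad{}\pc{!c(x).(\snd{k}{c}\pc\snd{w}{x}\pc D)} & \\ \hline
(\approx) & !n(x).\snd{k}{c}.(\snd{w}{x}\pc D\pc G)
       & \snd{k}{c}.(\snd{w}{a}\pc D\{a/x\})
\end{array}
\]
In variants $(=)$ and $(\neq)$, the second thread of a rule is its
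\emph{fallback}. Defender uses it when Attacker supplies a name other than $a$.
In the other two variants, Defender fetches $a$ from a thread $!\snd{n}{a}$. We
write $\simeq$ for $\approx$ in variant $(\approx)$ and for $\sim$ in the other
variants.

\head{Machine steps} A configuration whose counters are represented by
$a_1,a_2$ is the call
\[
  \Run_q(a_1,a_2):=\Call^q_{a_{\kappa(q)}}(a_{3-\kappa(q)}).
\]
Let $\Next_{q,q'}(v,x)$ stand for $\Run_{q'}(v,x)$ if $\kappa(q)=1$, and for
$\Run_{q'}(x,v)$ otherwise. The following processes say that $d$ is the successor
of $c$, that $c$ is zero, and that $t$ is the top of the chain:
\begin{align*}
\Link(c,d)&:=\prod_{q\text{ increment}}\Rule^q_c\bigl(x,\Next_{q,q^+}(d,x)\bigr)
   \;\pc\prod_{q\text{ test}}\Rule^q_d\bigl(x,\Next_{q,q^-}(c,x)\bigr)\\
\Zero(c)&:=\prod_{q\text{ test}}\Rule^q_c\bigl(x,\Next_{q,q^0}(c,x)\bigr)
\qquad\qquad
\Top:=\prod_{q\text{ increment}}\Rule^q_t(x,\nil).
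\end{align*}
There is no rule with tag $q_h$. The payloads are $D^{\tl}_c(x):=\Link(c,x)$,
$D^{\tz}_c(x):=\Zero(c)$, and $\nil$ for all other tags.

\head{Building the chain} The chain grows downwards from $t$:
\begin{align*}
\Node(c)&:={!\snd{n}{c}}\;\pc\;\Rule^{\tl}_c\bigl(x,\Call^{\tb}_g(c)\bigr)
   \;\pc\;\Rule^{\tz}_c\bigl(x,\Run_{q_0}(c,c)\bigr)\\
\Grow(c)&:=e(z).\bigl(\Node(z)\pc\Call^{\tl}_z(c)\bigr)\\
\Gamma_0&:={!e(z).\Node(z)}\;\pc\;
   \Rule^{\tb}_g\bigl(x,\Grow(x)\pc\Call^{\tz}_x(x)\bigr)\;\pc\;\Node(t)\;\pc\;\Top .
\end{align*}
A call contains the payload of its rule but not the body, so these abbreviations
are not circular. We compare
\[
  \Gamma_0\pc\Call^{\tb}_g(t)\qquad\text{with}\qquad\Gamma_0 .
\]
Both processes are monadic and choice-free. They have width at most $2$: a
thread that contains a replication holds either the two ends of one link, or at
most one received name. Calls and threads $\Grow(c)$ will be called
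\emph{goals}.

\subsection{Correctness}

\begin{lem}\label{le-nonhalt}
If the machine does not halt, then
$\Gamma_0\pc\Call^{\tb}_g(t)\simeq\Gamma_0$.
\end{lem}
\begin{proof}
Let $C$ be a state containing $\Gamma_0$. A \emph{chain} in $C$ is a sequence of
names $u_0,\ldots,u_N$, not necessarily distinct, such that $u_N=t$ and $C$
contains all $\Node(u_i)$ and all $\Link(u_i,u_{i+1})$. For every such chain, the
following goals are \emph{good} for $C$:
\begin{itemize}
\item[(a)] $\Call^{\tb}_g(u_0)$, $\Grow(u_0)$ and $\Call^{\tz}_{u_0}(u_0)$;
\item[(b)] $\Call^{\tl}_z(u_0)$, if $C$ contains $\Node(z)$;
\item[(c)] $\Run_q(u_i,u_j)$, if $C$ contains $\Zero(u_0)$ and the machine
  reaches $(q,i,j)$.
\end{itemize}
These conditions only ask for replicated threads to be present, so good goals
stay good when $C$ makes transitions or grows. We relate $C\pc G_1$ to
$C\pc G_2$ whenever $G_1$ and $G_2$ are multisets of goals that are good for
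$C$. The given pair is related, via the chain consisting of $t$ alone. We show
that the relation is a bisimulation, or a weak one in variant $(\approx)$.

\head{Case 1: A transition of $C$} It is answered by the same transition.

\head{Case 2: A move of $\Grow(u_0)$} It receives some $z$ and is answered by
$!e(z).\Node(z)$. Both sides gain $\Node(z)$, and the new goal is good by (b).

\head{Case 3: A move of a call $\Call^k_c(a)$} The argument $a$ is on the chain,
so $C$ contains $!\snd{n}{a}$. Moreover, $C$ contains a rule $\Rule^k_c(x,G)$
such that the goals in $G\{a/x\}$ are good for $C\pc D\{a/x\}$:
\begin{itemize}
\item for $k=\tb$, the rule is in $\Gamma_0$, and its body is good by (a);
\item for $k=\tl$, the rule is in $\Node(z)$, and its payload makes
  $z,u_0,\ldots,u_N$ a chain;
\item for $k=\tz$, the rule is in $\Node(u_0)$, and its payload is $\Zero(u_0)$;
\item for a location $k$, which cannot be $q_h$, let $i$ be the value of counter
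  $\kappa(k)$. For an increment, use $\Link(u_i,u_{i+1})$ if $i<N$ and $\Top$ if
  $i=N$. For a test, use $\Link(u_{i-1},u_i)$ if $i>0$ and $\Zero(u_0)$ if $i=0$.
\end{itemize}
Suppose the call moves to $H$. In variant $(\tau)$, the rule answers by
communicating with $!\snd{n}{a}$. In variant $(\approx)$, it does the same, and
the spawned thread then performs $\snd{k}{c}$. In variants $(=)$ and $(\neq)$,
the first thread of the rule answers if the received name is $a$. In all these
cases $C$ becomes $C\pc H\pc G\{a/x\}$, and $H$ contains $D\{a/x\}$. If a name
other than $a$ is received, the fallback answers and $C$ becomes $C\pc H$. In
each case the resulting states are related, with common part $C\pc H$.

\head{Case 4: A communication involving a goal} Two goals never communicate.
Indeed, goals offer outputs only in variant $(\approx)$, on tags, and there they
offer inputs only on $e$. So the partner is a thread of $C$. We answer as in
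Case 2 or 3, letting the answering thread communicate with the same partner.
\end{proof}

\begin{lem}\label{le-halt}
If the machine halts, then $\Gamma_0\pc\Call^{\tb}_g(t)\not\simeq\Gamma_0$.
\end{lem}
\begin{proof}
Let $N$ bound the counter values in the halting run. Choose distinct non-public
names $u_0,\ldots,u_{N-1}$, put $u_N=t$, and let
\[
  \Gamma:=\Gamma_0\;\pc\;\Zero(u_0)\;\pc\;
  \prod_{i<N}\bigl(\Node(u_i)\pc\Link(u_i,u_{i+1})\bigr).
\]
This state has at most one rule for each tag and owner. In variant $(\approx)$,
we also include in $\Gamma$ the threads
$\bigl(!\snd{k}{c}.(\snd{w}{x}\pc D\pc G)\bigr)\{u_i/x\}$, for all its rules and
all $i$. In that variant, every $\tau$-transition of $\Gamma$ then spawns a
thread whose replication is already present. Such a transition is \emph{inert}:
it does not change the state up to $\sim$.

All threads of $\Gamma$ are replicated, so $\Gamma\pc D'\sim\Gamma$ whenever $D'$
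is contained in $\Gamma$. Call a goal $\gamma$ \emph{absorbed} if
$\Gamma\pc\gamma\pc R\simeq\Gamma$ for some multiset $R$ of goals.

\head{Claim 1: Absorption passes from a call to its body} Let
$\gamma=\Call^k_c(a)$ be absorbed, where $c\in\{g,u_0,\ldots,u_N\}$,
$a\in\{u_0,\ldots,u_N\}$, and $\Gamma$ contains $D\{a/x\}$. We claim that
$\Gamma$ has a rule $\Rule^k_c(x,G)$, and that every goal in $G\{a/x\}$ is
absorbed.

Consider the first three variants, and call the unguarded outputs on tags and on
$w$ \emph{markers}. Let $\gamma$ move, receiving $a$ if it is an input. Up to
$\sim$, the result is $\Gamma\pc H\pc R$, where $H$ consists of markers. Any
answer of $\Gamma$ fires one thread of one rule, and so produces markers $H'$, a
payload, and possibly goals. Markers have no continuation, and no other thread of
these states offers an output on their channels. Bisimilarity therefore forces
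$H'=H$. By the table, this fixes the tag and the owner of the rule. It also fixes
the argument in variant $(\tau)$, and excludes the fallback in variants $(=)$ and
$(\neq)$. Hence
\begin{equation}\label{eq-markers}
  \Gamma\pc H\pc R\;\simeq\;\Gamma\pc H\pc G\{a/x\}.
\end{equation}

In variant $(\approx)$, the move of $\gamma$ leads to $\Gamma\pc H\pc R$ with
$H=\snd{w}{a}$, up to $\sim$. After inert transitions, the answer performs
$\snd{k}{c}$. So a rule with tag $k$ and owner $c$ exists, and the answer releases
$(\snd{w}{x}\pc D\pc G)\{u_i/x\}$ for some $i$. No $\tau$-transition creates or
consumes an unguarded output on $w$, so $u_i=a$. The released payload is thus
contained in $\Gamma$, and any further $\tau$-transitions are inert. Again we
obtain \eqref{eq-markers}.

In all variants, we now perform the outputs $H$ on the left of
\eqref{eq-markers}. They can only be answered by the outputs $H$ on the right,
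apart from inert transitions. So $\Gamma\pc R\simeq\Gamma\pc G\{a/x\}$. Adding
$\gamma$ on both sides gives $\Gamma\simeq\Gamma\pc G\{a/x\}\pc\gamma$, which
proves the claim.

\head{Claim 2: If $\Grow(u_i)$ is absorbed and $i>0$, then so is
$\Call^{\tl}_{u_{i-1}}(u_i)$} Let $\Grow(u_i)$ receive $u_{i-1}$. Apart from
inert transitions, only $!e(z).\Node(z)$ can answer. Both sides gain
$\Node(u_{i-1})$, which is contained in $\Gamma$.

\medskip

Now suppose $\Gamma_0\pc\Call^{\tb}_g(t)\simeq\Gamma_0$. Adding the rest of
$\Gamma$ on both sides shows that $\Call^{\tb}_g(u_N)$ is absorbed. By the two
claims, absorption passes along
\[
  \Call^{\tb}_g(u_i),\quad \Grow(u_i),\quad
  \Call^{\tl}_{u_{i-1}}(u_i),\quad \Call^{\tb}_g(u_{i-1})
\]
for $i=N,\ldots,1$, and then to $\Call^{\tz}_{u_0}(u_0)$ and
$\Run_{q_0}(u_0,u_0)$. The run never increments a counter of value $N$. So, by
Claim 1, $\Run_q(u_i,u_j)$ is absorbed for each of its configurations $(q,i,j)$.
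For the last configuration, Claim 1 yields a rule with tag $q_h$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-undec}]
By Lemmas~\ref{le-nonhalt} and~\ref{le-halt}, each variant reduces non-halting to
$\simeq$. Variants $(\tau)$, $(=)$ and $(\neq)$ each use one operator outside the
core, and variant $(\approx)$ uses none. Strong bisimilarity is in $\Pi^0_1$ by
Sect.~\ref{se-basics}.
\end{proof}

\section{Conclusions}

We showed that strong bisimilarity remains decidable for open name-passing systems
far beyond finite control, with unboundedly many names and dynamically created
servers. We also showed where this ends. A silent prefix or a name test, together
with two received names in a recursive thread, makes the problem undecidable, and
no restriction is needed for that.

Three questions remain. First, we give no complexity bound for the decision
procedure. Second, we do not know whether the core stays decidable under recursion
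with parameters, where the forests have unbounded height. Third, the positive
results do not cover mixed choice. Indeed, for $T={!a}\pc{!\overline{a}}$ and
$X=a.T+\overline{a}.T$ we have $X\pc X\sim T\pc T$ but $X\not\sim T$, so
bisimilarity is no longer determined by additive invariants.

\begin{thebibliography}{99}\small

\bibitem{AM02}
R.~M. Amadio and C.~Meyssonnier.
On decidability of the control reachability problem in the asynchronous
$\pi$-calculus. \emph{Nordic J. Comput.}, 9(2), 2002.

\bibitem{Cau90}
D.~Caucal. Graphes canoniques de graphes alg\'ebriques.
\emph{RAIRO Inform. Th\'eor. Appl.}, 24(4), 1990.

\bibitem{CHM93}
S.~Christensen, Y.~Hirshfeld, and F.~Moller.
Bisimulation equivalence is decidable for basic parallel processes.
In \emph{Proc. CONCUR}, 1993.

\bibitem{CHM94}
S.~Christensen, Y.~Hirshfeld, and F.~Moller.
Decidable subsets of CCS. \emph{Comput. J.}, 37(4), 1994.

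\bibitem{Dam97}
M.~Dam. On the decidability of process equivalences for the $\pi$-calculus.
\emph{Theor. Comput. Sci.}, 183(2), 1997.

\bibitem{DO16}
E.~D'Osualdo and C.-H.~L. Ong.
On hierarchical communication topologies in the $\pi$-calculus.
In \emph{Proc. ESOP}, 2016.

\bibitem{Hig52}
G.~Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3), 2, 1952.

\bibitem{HP08}
D.~Hirschkoff and D.~Pous.
A distribution law for CCS and a new congruence result for the $\pi$-calculus.
\emph{Log. Methods Comput. Sci.}, 4(2), 2008.

\bibitem{HP10}
D.~Hirschkoff and D.~Pous.
On bisimilarity and substitution in presence of replication.
In \emph{Proc. ICALP}, 2010.

\bibitem{Jan95}
P.~Jan\v{c}ar.
Undecidability of bisimilarity for Petri nets and some related problems.
\emph{Theor. Comput. Sci.}, 148(2), 1995.

\bibitem{Jan03}
P.~Jan\v{c}ar.
Strong bisimilarity on basic parallel processes is PSPACE-complete.
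In \emph{Proc. LICS}, 2003.

\bibitem{JS08}
P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
\emph{J. ACM}, 55(1), 2008.

\bibitem{KMH13}
V.~Khomenko, R.~Meyer, and R.~H\"uchting.
A polynomial translation of $\pi$-calculus FCPs to safe Petri nets.
\emph{Log. Methods Comput. Sci.}, 9(3:18), 2013.

\bibitem{LPSS11}
I.~Lanese, J.~A. P\'erez, D.~Sangiorgi, and A.~Schmitt.
On the expressiveness and decidability of higher-order process calculi.
\emph{Inf. Comput.}, 209(2), 2011.

\bibitem{Mey08}
R.~Meyer. On boundedness in depth in the $\pi$-calculus.
In \emph{Proc. IFIP TCS}, 2008.

\bibitem{Mey09}
R.~Meyer. A theory of structural stationarity in the $\pi$-calculus.
\emph{Acta Inform.}, 46(2), 2009.

\bibitem{Mil92}
R.~Milner. Functions as processes.
\emph{Math. Struct. Comput. Sci.}, 2(2), 1992.

\bibitem{Min67}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}.
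Prentice-Hall, 1967.

\bibitem{SW01}
D.~Sangiorgi and D.~Walker.
\emph{The $\pi$-calculus: a Theory of Mobile Processes}.
Cambridge University Press, 2001.

\end{thebibliography}
\end{document}
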